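# Speed of stability for birth–death processes in dimension two

Claude

*Autonomous unpublished manuscript*

**Abstract.** The exponential convergence rate of a birth–death process is known, up to a factor 4, from a supremum over single states. This paper extends the criterion and the basic estimate to dimension two. For every symmetrizable Markov chain on a planar graph, with arbitrary rates and killing, the decay rate is comparable to the infimum over states $z$ of $\int tp_{zz}(t)\,dt\big/\int t^2p_{zz}(t)\,dt$, with a universal constant. The ratios of higher moments approximate the rate at a universal speed. A parallel estimate holds for the spectral gap in the ergodic case. The criterion is valid on a locally finite graph if and only if the graph excludes some finite minor. In particular, it fails in dimension three, however many moments are used. The main step is a uniform lower bound on the probability that a stationary planar chain closes a loop on a prescribed time scale.

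**Contents**

1. Introduction
2. Walks, capacities and random forests
3. Intersection of walks
4. From intersections to the spectral measure
5. Criterion, approximating procedure and the ergodic case
6. Examples and counterexamples
7. Notes

## 1. Introduction

Let $Q=(q_{xy})$ be an irreducible $Q$-matrix on a countable set $E$, with killing rates $c_x\ge0$ and total rates $q_x=c_x+\sum_{y\ne x}q_{xy}<\infty$. Suppose that $\mu_xq_{xy}=\mu_yq_{yx}$ for a positive measure $\mu$. The minimal process $(p_{xy}(t))$ defines a semigroup $e^{-tH}$ on $L^2(\mu)$. Its Dirichlet form is the closure of
$$D(f)=\frac12\sum_{x\ne y}\mu_xq_{xy}(f_y-f_x)^2+\sum_x\mu_xc_xf_x^2$$
on the finitely supported functions. For finite $B\subset E$, set
$$\lambda_0(B)=\inf\{D(f):\|f\|=1,\ f=0\text{ off }B\},\qquad \lambda_0=\inf_B\lambda_0(B).$$
Then $\lambda_0$ is the bottom of the spectrum of $H$, and it is the exponential decay rate of the process.

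Define the spectral measure $\sigma_z$ by $p_{zz}(t)=\int e^{-\lambda t}\sigma_z(d\lambda)$. For $k\ge1$, put
$$m_k(z)=\int_0^\infty\frac{t^{k-1}}{(k-1)!}\,p_{zz}(t)\,dt=\int\lambda^{-k}\,d\sigma_z,\qquad \kappa_k=\sup_{z\in E}\frac{m_{k+1}(z)}{m_k(z)}.\tag{1.1}$$
A ratio with infinite numerator is read as $\infty$. By the Cauchy–Schwarz inequality, and because $\sigma_z$ lives on $[\lambda_0,\infty)$,
$$\kappa_1\le\kappa_2\le\cdots\le\lambda_0^{-1}.\tag{1.2}$$
These constants involve only the Green function $g(x,y)=\mu_y^{-1}\int_0^\infty p_{xy}(t)\,dt$. For instance,
$$\kappa_1=\sup_z\frac{\sum_x\mu_xg(z,x)^2}{g(z,z)},\qquad \kappa_2=\sup_z\frac{\sum_{x,y}\mu_x\mu_y\,g(z,x)g(x,y)g(y,z)}{\sum_x\mu_xg(z,x)^2}.$$

For the birth–death processes in Chen [7; §§3, 4], $\kappa_1$ is the constant called $\delta_1'$ there. Corollaries 3.3 and 4.4 of that paper give
$$\kappa_1\le\lambda_0^{-1}\le4\kappa_1.\tag{1.3}$$
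The value of (1.3) is that it needs no assumption on the rates and tests only single states. The same paper asks for a criterion under general killing [7; Open Problem 9.13] and points to higher dimensions as a further goal [7; §10.1]. On a general graph, the available criterion with a universal constant is the capacitary one, which tests all finite subsets of $E$.

We show that single states suffice in dimension two. The *graph of $Q$* joins $x\ne y$ when $q_{xy}>0$. A *minor* is a simple graph whose vertices are disjoint connected subsets of $E$, where two subsets may be joined only if some edge runs between them. Our only hypothesis is that, for some integer $d\ge1$,
$$\text{every finite minor with $n$ vertices has at most $dn$ edges.}\tag{1.4}$$
Planar graphs satisfy (1.4) with $d=3$. This covers all symmetrizable birth–death processes on $\mathbb Z_+^2$, also with the additional jumps $(i,j)\to(i\pm1,j\mp1)$, and all chains on trees. By Mader's theorem [16], (1.4) holds for some $d$ iff some finite graph is not a minor. Thus chains on $\mathbb Z$ with bounded jumps, chains on strips, and chains drawn on a fixed closed surface are covered as well.

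**Theorem 1.1 (Criterion, basic estimates and approximating procedure).** *Let (1.4) hold. Then $\lambda_0>0$ iff $\kappa_2<\infty$. More precisely, there is a constant $C$ depending only on $d$ such that*
$$\lambda_0\le\kappa_k^{-1}\le\Big(1+\frac Ck\Big)\lambda_0,\qquad k\ge2.\tag{1.5}$$

Next, suppose that $|E|\ge2$, that $c_x\equiv0$, and that the process is positive recurrent with stationary law $\pi$. Then $\lambda_0=0$, and the relevant rate is the spectral gap $\lambda_1$. Define $\bar m_k(z)$ and $\bar\kappa_k$ by (1.1), with $p_{zz}(t)-\pi_z$ in place of $p_{zz}(t)$.

**Theorem 1.2 (Ergodic case).** *Let (1.4) hold. There is a constant $C$ depending only on $d$ with the following properties.*

1. *We have $\bar\kappa_2\le\lambda_1^{-1}\le C\bar\kappa_2$. In particular, $\lambda_1>0$ iff $\bar\kappa_2<\infty$.*
2. *There is a state $z$ such that $\sum_y|p_{zy}(t)-\pi_y|\le Ce^{-\lambda_1t}$ for all $t\ge0$.*

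The constant $\bar\kappa_2$ is determined by the first three moments of the hitting times of single states; see Remark 5.2.

The next result shows that neither (1.4) nor the restriction $k\ge2$ can be weakened in Theorem 1.1.

**Theorem 1.3 (Sharpness).**

1. *Let $\mathscr G$ be a connected, locally finite graph for which (1.4) fails for every $d$, for instance $\mathbb Z_+^3$. Then some symmetrizable $Q$ with graph $\mathscr G$ has $\lambda_0=0$ and $\kappa_k<\infty$ for all $k$.*
2. *Some symmetrizable $Q$ with graph $\mathbb Z_+^2$ has $\lambda_0=0$ and $\kappa_1<\infty$.*

The one-dimensional proofs use the order of the state space. Here its role is taken by the intersection of paths. After a ground state transform, we work with a finite stationary chain. If this chain seldom closed loops on a given time scale, then short trajectories and the trees of a random spanning forest would form a minor violating (1.4). This is shown in Sections 2 and 3. Section 4 turns the resulting intersection estimate into a statement about the spectral measure at one state. Theorems 1.1 and 1.2 are proved in Section 5, and Theorem 1.3 in Section 6. Earlier work and open problems are discussed in Section 7.

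## 2. Walks, capacities and random forests

This section contains three lemmas that do not use (1.4). In this section and the next, $E$ is finite, and $Q$ is irreducible, conservative and reversible with respect to a probability $\pi$.

A *walk* is a trajectory of the chain, killed at an independent exponential time of mean one. We use the same letter for a trajectory and its range. A walk is *stationary* if it starts from $\pi$, and its law is then invariant under time reversal. Put
$$h_A(x)=\mathbb P(\text{a walk from $x$ meets }A),\qquad \operatorname{Cap}(A)=\sum_x\pi_xh_A(x),$$
$$I(x,y)=\mathbb P(\text{the ranges of independent walks from $x$ and $y$ meet}).$$
Let $W_1,W_2,\dots$ be independent stationary walks, and let
$$N(A)=\min\{n:W_n\text{ meets }A\}.$$
Note that $N(A)=\min_{z\in A}N(\{z\})$.

The first lemma says that a short trajectory seldom reaches a level that a long one misses.

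**Lemma 2.1.** *Let $f:E\to\mathbb R$, let $r\ge1$ be an integer, and let $0<a\le r^{-5}$. From a point with law $\pi$, run a trajectory $\beta$ of duration $a$ and, conditionally independently, a walk $\gamma$. Then*
$$\mathbb P\big(\min\nolimits_\beta f<\min\nolimits_\gamma f\big)\le 6/r.$$

*Proof.* Let $(X_t)_{t\in\mathbb R}$ be the stationary chain. By reversibility we may take $\beta=X[-a,0]$ and $\gamma=X[0,\zeta)$, where $\zeta$ is the lifetime. Let $\xi(x)$ be the least number $\xi$ such that
$$\mathbb P_x\Big(\min_{0\le t\le a}f(X_t)\le\xi\Big)\ge1/r.$$
Then $\mathbb P(\min_\beta f<\xi(X_0))\le1/r$. It remains to bound $\mathbb P(\min_\gamma f>\xi(X_0))$ by $5/r$.

Write $\xi_j=\xi(X_{ja})$ and $n=r^4$. Call $j$ *low* if fewer than $2r^2$ indices $i$ with $0<|i-j|\le n$ satisfy $\xi_i\le\xi_j$. At most $2r^2$ of the indices $1,\dots,n$ are low, as one sees from the low index with the largest $\xi_j$. By stationarity, $\mathbb P(0\text{ is low})\le2/r^2$.

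Let $Z_\pm=\#\{1\le j\le n:\xi_{\pm j}\le\xi_0\}$. Given $X_0$, these two variables are independent and have the same law. Hence
$$\mathbb P(Z_+<r^2)^2\le\mathbb P(Z_+<r^2,\ Z_-<r^2)\le2/r^2.$$
At each time $ja>0$ with $\xi_j\le\xi_0$, the chain has conditional probability at least $1/r$ of visiting $\{f\le\xi_0\}$ during the next $a$ units of time. The probability of $r^2$ successive failures is at most $e^{-r}\le1/r$. Finally, $\mathbb P(\zeta\le(n+1)a)\le2/r$. The three errors add up to $(\sqrt2+1+2)/r<5/r$. ∎

**Lemma 2.2.** *Let $\gamma$ and $\gamma'$ be walks from $x$ and $y$, independent of each other and of $(W_n)$. Then*
$$\mathbb P\big(N(\gamma)=N(\gamma')\big)\le4\sqrt{I(x,y)}.$$

*Proof.* Given $\gamma$, the walk $W=W_{N(\gamma)}$ is a stationary walk conditioned to meet $\gamma$, and it is independent of $\gamma'$. If $N(\gamma)=N(\gamma')$, then $W$ meets $\gamma'$. It does so either no earlier than its first visit to $\gamma$, or no later than its last visit. These two events have equal probability by time reversal. The strong Markov property therefore gives
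$$\mathbb P\big(N(\gamma)=N(\gamma')\big)\le2\,\mathbb E\max_{z\in\gamma}I(z,y).$$
The function $I(\cdot,y)=\mathbb Eh_{\gamma'}$ is excessive for the killed chain. By the maximal inequality for nonnegative supermartingales, the maximum is at least $u$ with probability at most $I(x,y)/u$. Since the maximum is at most one, its mean is at most $u+I(x,y)/u$. Now optimize over $u>0$. ∎

We recall Wilson's algorithm [21], [14; §4.1]. Start from the empty set. Choose a state and run a walk from it until the walk dies or meets the part already built. Erase the loops of this path in chronological order and add the result. If the walk died, declare its last state a root. Repeat until all states are covered. Wilson's theorem states that the law of the resulting rooted spanning forest $F$ does not depend on the rule for choosing starting states, even if the rule depends on the part already built.

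Let $T_x$ be the tree of $F$ containing $x$, and let $F_x$ be the path from $x$ to its root. Starting the algorithm at $x$ and then at $y$ shows that $F_x$ has the law of a loop-erased walk from $x$, and that
$$\mathbb P(T_x=T_y)\le I(x,y).\tag{2.1}$$

**Lemma 2.3.** *Let $\gamma$ be a walk from $x$, independent of $F$. Then*
$$\mathbb P\big(\pi(T_x)\ge\operatorname{Cap}(\gamma)/224\big)\ge1/32.$$

*Proof.* Run Wilson's algorithm with the walks $W_1,W_2,\dots$, taken independent of $\gamma$. Denote their starting points by $y_1,y_2,\dots$, and let $A_n$ be the set covered after $n$ steps. For nonempty $S\subset E$, define
$$\tau(S)=\min\Big\{n:\max_{z\in S}h_{A_n}(z)\ge1/4\Big\}.$$

(a) We first prove that
$$\mathbb P(\tau(S)>n)\le e^{-n\operatorname{Cap}(S)/2}.\tag{2.2}$$
Condition on $W_1,\dots,W_{n-1}$, put $A=A_{n-1}$, and suppose that $h_A<1/4$ on $S$. The walk $W_n$ meets $S$ with probability $\operatorname{Cap}(S)$. Given that it does, it meets $A$ after its first visit to $S$ with probability at most $1/4$. By time reversal, the same bound holds for meeting $A$ before its last visit to $S$. So $W_n$ reaches $S$ before $A$ with probability at least $\frac34\operatorname{Cap}(S)$.

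On this event, let $z_0,\dots,z_l=z$ be the loop erasure of $W_n$ up to its first visit to $S$. For a walk from $z$ stopped on $A$, consider the least index $j$ such that it visits $z_j$, and let $\Phi$ be the distribution function of this index. Let $J$ be the index obtained from the actual continuation of $W_n$. The states $z_0,\dots,z_J$ are never erased, so they belong to $A_n$. Therefore $h_{A_n}(z)\ge\Phi(J)$. Since $J$ has distribution function $\Phi$, we have $\Phi(J)\ge1/4$ with probability at least $3/4$.

Thus, on $\{\tau(S)\ge n\}$, the conditional probability that $\tau(S)=n$ is at least $\frac9{16}\operatorname{Cap}(S)$. This proves (2.2).

(b) Let $\gamma'$ be a further independent walk from $x$. By exchangeability, $\tau(\gamma')\le\tau(\gamma)$ with probability at least $1/2$. In that case $\gamma'$ visits a state at which $h_{A_{\tau(\gamma)}}\ge1/4$. By the strong Markov property,
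$$\mathbb P\big(\gamma'\text{ meets }A_{\tau(\gamma)}\big)\ge1/8.\tag{2.3}$$

Now construct $F$ by using $W_1,\dots,W_{\tau(\gamma)}$, then $\gamma'$, and then fresh walks from the remaining states. Given $\gamma$ and $(y_n)$, this is an admissible rule in Wilson's theorem. So $F$ has the correct law and is independent of $(\gamma,(y_n))$.

Put $n=\lceil6/\operatorname{Cap}(\gamma)\rceil\le7/\operatorname{Cap}(\gamma)$. By (2.2) and (2.3), the tree $T_x$ contains one of $y_1,\dots,y_n$ with probability at least $1/8-e^{-3}>1/16$. By independence, the probability that this happens while $\pi(T_x)<\operatorname{Cap}(\gamma)/224$ is at most $7/224=1/32$. The lemma follows. ∎

## 3. Intersection of walks

This is the only section in which (1.4) is used directly.

**Proposition 3.1.** *Let (1.4) hold. There are $\varepsilon\in(0,1/2]$ and $\eta\in(0,1)$, depending only on $d$, such that the stationary chain satisfies*
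$$\mathbb E\,I(X_0,X_{2\varepsilon})\ge\eta.$$

Fix an integer $R\ge2$ and $\varepsilon\in(0,1/2]$, both to be chosen later. A *star* consists of $R$ conditionally independent trajectories of duration $\varepsilon$, started from a common point with law $\pi$. Denote their union by $\beta$ and their endpoints by $x_1,\dots,x_R$. The set $\beta$ is connected. For $i\ne j$, the trajectory from $x_i$ through the centre to $x_j$ is a stationary trajectory of duration $2\varepsilon$.

Let $F$ be independent of the star, and put
$$\widehat\beta=\beta\cup F_{x_1}\cup\dots\cup F_{x_R}.$$
We attach two numbers to the star and the forest.

- $v$ is the $(d+1)$-st largest $\pi$-mass among the distinct trees in the list $T_{x_1},\dots,T_{x_R}$. If the list contains at most $d$ distinct trees, then $v=0$.
- $w$ is the conditional probability, given $F$ and the star, that $\widehat\beta'$ meets $\beta$. Here $\widehat\beta'$ is formed from an independent star and the same forest. Clearly $w>0$.

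**Lemma 3.2.** *Under (1.4), $\mathbb P(v\ge Kw)\le15d/K$ for all $K\ge4e$.*

*Proof.* Fix $F$ and $u\in(0,1]$. Let $t(u)$ be the number of trees of mass at least $u$, and call these trees *heavy*. Put $L=K/(4e)\ge1$, and take $n=\lceil L/u\rceil$ independent stars. Call one of them *good* if

- $4Lw\le u\le v$, and
- its set $\beta$ meets none of the sets $\widehat\beta'$ of the other $n-1$ stars.

Given a star satisfying the first condition, the second holds with probability at least $1-(n-1)u/(4L)\ge3/4$. So the number $Z$ of good stars satisfies
$$\mathbb E[Z\mid F]\ge\frac{3L}{4u}\,\mathbb P(4Lw\le u\le v\mid F).\tag{3.1}$$

We now construct a minor. The sets $\beta$ of the good stars are connected and pairwise disjoint. None of them contains the root of a heavy tree $T$. Otherwise every star with $x_1'\in T$ would have $\widehat\beta'\cap\beta\ne\emptyset$, which gives $w\ge\pi(T)\ge u$.

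For each good star and each endpoint $x_i$ lying in a heavy tree $T$, keep the part of $F_{x_i}$ strictly after its last visit to the set $\beta$ of that star. This part contains the root of $T$ and is adjacent to $\beta$. It also avoids the sets $\beta$ of all good stars. Let $T^*$ be the union of the parts kept in $T$.

The nonempty sets $T^*$ are connected, pairwise disjoint, and disjoint from the good stars. Since $v\ge u$, each good star is adjacent to at least $d+1$ of them. By (1.4),
$$(d+1)Z\le d\,(Z+t(u)),\qquad\text{that is,}\qquad Z\le d\,t(u).$$
Insert this in (3.1) and integrate over $u\in(0,1]$. Since $\int_0^1t(u)\,du=\sum_T\pi(T)=1$, we obtain
$$\frac{3L}4\,\mathbb E\log^+\frac v{4Lw}\le d.$$
The logarithm is at least one when $v\ge Kw$, and $16e/3<15$. ∎

*Proof of Proposition 3.1.* Set
$$R=64(d+2),\qquad K=2000d,\qquad M=224000\,RK,$$
$$r=12000R^3(2M+1),\qquad\varepsilon=\tfrac12r^{-5},\qquad \eta=\big(5000R^2(2M+1)\big)^{-2}.$$
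Suppose that $\mathbb E\,I(X_0,X_{2\varepsilon})<\eta$. Take a star and conditionally independent walks $\gamma_i$ from its endpoints $x_i$. Take $F$ and $(W_n)$ independent of these and of each other. We estimate four probabilities.

(a) By (2.1), the trees $T_{x_1},\dots,T_{x_R}$ are all distinct, except with probability at most $R^2\eta$.

(b) The set $\beta$ is a union of $R-1$ stationary trajectories of duration $2\varepsilon$ starting at $x_i$. Apply Lemma 2.1 to each of them, with $f(z)=N(\{z\})$. This gives
$$\mathbb P\big(N(\beta)<N(\gamma_i)\big)\le6R/r.$$
Together with Lemma 2.2 and Jensen's inequality, it follows that for $i\ne j$,
$$\mathbb P\big(N(\beta)\le N(\gamma_i)\wedge N(\gamma_j)\big)\le12R/r+4\sqrt\eta.$$
Given $\beta,\gamma_i,\gamma_j$, the event on the left has probability $\operatorname{Cap}(\beta)/\operatorname{Cap}(\beta\cup\gamma_i\cup\gamma_j)$. This is at least $1/(2M+1)$ if both $\gamma_i$ and $\gamma_j$ have capacity less than $M\operatorname{Cap}(\beta)$. Hence $\operatorname{Cap}(\gamma_i)\ge M\operatorname{Cap}(\beta)$ for all but at most one index $i$, except with probability at most
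$$R^2(2M+1)\big(12R/r+4\sqrt\eta\big).$$
By the choice of $r$ and $\eta$, the exceptional probabilities in (a) and (b) add up to at most $0.002$.

(c) The set $\widehat\beta'$ consists of $R$ stationary trajectories of duration $\varepsilon$ and $R$ loop-erased stationary walks. Therefore
$$\mathbb E[w\mid\beta]\le R(e^\varepsilon+1)\operatorname{Cap}(\beta)\le3R\operatorname{Cap}(\beta).$$
So $w\le1000R\operatorname{Cap}(\beta)$, except with probability at most $0.003$.

(d) By Lemma 2.3, the number of indices with $\pi(T_{x_i})\ge\operatorname{Cap}(\gamma_i)/224$ has mean at least $R/32$. This number is at most $R$. So it is at least $R/64=d+2$ with probability at least $1/64$.

All four events occur together with probability at least $1/64-0.005>0.01$. When they do,
$$v\ge M\operatorname{Cap}(\beta)/224=1000RK\operatorname{Cap}(\beta)\ge Kw.$$
But Lemma 3.2 gives $\mathbb P(v\ge Kw)\le0.0075$, a contradiction. ∎

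## 4. From intersections to the spectral measure

We return to countable state spaces. The following lemma bounds all intersection probabilities by one positive definite kernel with bounded diagonal. It does not use (1.4).

**Lemma 4.1.** *Let $Y$ be a transient symmetrizable minimal chain, and let $\hat g$ be its Green function with respect to a symmetrizing measure $\hat\mu$. Let $B$ be a finite set. Denote by $I_B(x,y)$ the probability that independent copies of $Y$ from $x$ and $y$ visit a common state of $B$. Then there is a measure $\nu$ on $B$ such that the kernel*
$$\Gamma(x,y)=\sum_{z\in B}\nu_z\,\hat g(x,z)\,\hat g(y,z)$$
*satisfies $\Gamma(x,x)\le4$ and $I_B(x,y)\le108\sqrt{\Gamma(x,y)}$ for all $x,y$.*

*Proof.* (a) Let $\nu$ minimize
$$\sum_{z,z'}\nu_z\nu_{z'}\,\hat g(z,z')^2-2\sum_z\nu_z$$
over $[0,\infty)^B$. A minimizer exists because the kernel is nonnegative with positive diagonal. Write $U(x)=\Gamma(x,x)$. The first order conditions say that $U\ge1$ on $B$, with equality on the support of $\nu$.

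(b) Let $L_z$ and $L'_z$ be the total times spent at $z$ by the two copies, divided by $\hat\mu_z$. By the Markov property,
$$\mathbb E_xL_z=\hat g(x,z),\qquad \mathbb E_xL_zL_{z'}=\big(\hat g(x,z)+\hat g(x,z')\big)\,\hat g(z,z').$$
So $A=\sum_z\nu_zL_zL'_z$ has mean $\Gamma(x,y)$. The Cauchy–Schwarz inequality gives $\mathbb EA^2\le\sqrt{S(x)S(y)}$, where
$$S(x)=\sum_{z,z'}\nu_z\nu_{z'}\,\hat g(z,z')^2\big(\hat g(x,z)+\hat g(x,z')\big)^2\le4\sum_z\nu_z\,\hat g(x,z)^2U(z)=4U(x).$$
For $y=x$, this yields $U(x)^2\le\mathbb EA^2\le4U(x)$. Hence $U\le4$ everywhere, and $\mathbb EA^2\le16$ for all $x,y$.

(c) Let $M_{s,t}$ be the conditional expectation of $A$ given the first copy up to time $s$ and the second up to time $t$. If both copies visit $z\in B$, then they are at $z$ at some rational times $s$ and $t$, and $M_{s,t}\ge U(z)\ge1$.

Cairoli's inequality [5], which is Doob's inequality applied in each of the two independent filtrations, states that
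$$\mathbb E\sup_{s,t\in\mathbb Q_+}M_{s,t}^p\le\Big(\frac p{p-1}\Big)^{2p}\,\mathbb EA^p,\qquad p>1.$$
Taking $p=3/2$, we get
$$I_B(x,y)\le27\,\mathbb EA^{3/2}\le27\,(\mathbb EA)^{1/2}(\mathbb EA^2)^{1/2}\le108\sqrt{\Gamma(x,y)}.\qquad∎$$

The next result is the key to Theorems 1.1 and 1.2. We use $\varepsilon$ and $\eta$ from Proposition 3.1, and put $\theta=(\eta/2400)^2$.

**Proposition 4.2.** *Let $Q$ be as in Section 1 and satisfy (1.4). Let $0\le\alpha\le\lambda_0$ and $s>0$, and let $B$ be a finite set with $\lambda_0(B)\le\alpha+s$. Then there is $z\in B$ such that, with $u=(\lambda-\alpha)/s$,*
$$\int\frac{e^{-\varepsilon u}}{(1+u)^2}\,\sigma_z(d\lambda)\ge\theta\int\frac{1}{(1+u)^2}\,\sigma_z(d\lambda).\tag{4.1}$$

*Proof.* By a change of the time unit, assume that $s=1$. Replacing $B$ by a suitable component, assume that $B$ is connected. Write $\lambda_0(B)=\alpha+\ell$, so that $0\le\ell\le1$. Let $\phi$ be the positive eigenfunction for $\lambda_0(B)$, extended by zero, with $\|\phi\|=1$.

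Put $\tilde p_{xy}(t)=e^{\alpha t}p_{xy}(t)$. The operator $G=(1+H-\alpha)^{-1}$ has norm at most one, and its kernel with respect to $\mu$ is
$$\tilde g(x,y)=\mu_y^{-1}\int_0^\infty e^{-t}\tilde p_{xy}(t)\,dt.$$
Let $\psi=G\phi$. Then $\psi>0$ on $E$ and $\|\psi\|\le1$. Decomposing at the first jump gives
$$(q_x+1-\alpha)\psi_x=\sum_{y\ne x}q_{xy}\psi_y+\phi_x.$$

(a) We introduce two chains. The chain $X$ lives on $B$ and has rates $q_{xy}\phi_y/\phi_x$. It is conservative, reversible for the probability $\phi^2\mu$, and satisfies (1.4). Its total rate at $x$ is $q_x-\alpha-\ell$.

The minimal chain $Y$ lives on $E$, with rates $q_{xy}\psi_y/\psi_x$ and killing rates $\phi_x/\psi_x$. Its transition function is $e^{-t}\tilde p_{xy}(t)\psi_y/\psi_x$. It is symmetric for $\hat\mu=\psi^2\mu$, with Green function
$$\hat g(x,y)=\frac{\tilde g(x,y)}{\psi_x\psi_y}.$$
Let $I_B$, $\nu$ and $\Gamma$ be given by Lemma 4.1 for $Y$.

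(b) Kill $X$ at rate $1+\ell$, and let $I$ be the intersection probability for this killed chain. Both chains now have total rate $q_x+1-\alpha$ at $x\in B$.

Consider the event that a chain starts at $x$, follows a given finite sequence of states in $B$, and is then killed. The factors $\psi_y/\psi_x$ and $\phi_y/\phi_x$ telescope. So the probability of this event for $Y$ is $\phi_x/((1+\ell)\psi_x)$ times its probability for $X$. Consequently,
$$\phi_x\phi_y\,I(x,y)\le4\,\psi_x\psi_y\,I_B(x,y),\qquad x,y\in B.\tag{4.2}$$

(c) Apply Proposition 3.1 to $X$ with its rates divided by $1+\ell$. For the stationary chain $X$ and $a=2\varepsilon/(1+\ell)\in[\varepsilon,1]$, this gives $\mathbb E\,I(X_0,X_a)\ge\eta$. Moreover,
$$\mathbb P(X_0=x,\ X_a=y)\le e^{\ell a}\mu_x\phi_x\,\tilde p_{xy}(a)\,\phi_y.$$
The measure $\rho(x,y)=\mu_x\psi_x\tilde p_{xy}(a)\psi_y$ has total mass at most $\|\psi\|^2\le1$. By (4.2), Lemma 4.1 and the Cauchy–Schwarz inequality,
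$$\eta\le4e\sum_{x,y}\rho(x,y)I_B(x,y)\le1200\Big(\sum_{x,y}\rho(x,y)\Gamma(x,y)\Big)^{1/2}.$$
Write $f_z=\tilde g(\cdot,z)$. The last bound and the bound $\Gamma(x,x)\le4$ give, respectively,
$$\sum_{z\in B}\frac{\nu_z}{\psi_z^2}\big(f_z,e^{-a(H-\alpha)}f_z\big)\ge4\theta,\qquad \sum_{z\in B}\frac{\nu_z}{\psi_z^2}\|f_z\|^2=\sum_x\mu_x\psi_x^2\,\Gamma(x,x)\le4.$$
Hence $(f_z,e^{-a(H-\alpha)}f_z)\ge\theta\|f_z\|^2$ for some $z\in B$. Since $f_z=G\mathbf 1_{\{z\}}/\mu_z$ and $a\ge\varepsilon$, the spectral theorem gives (4.1). ∎

## 5. Criterion, approximating procedure and the ergodic case

It remains to pass from (4.1) to moments.

**Lemma 5.1.** *Let $\sigma$ be a nonzero finite measure on $[\alpha,\infty)$ satisfying (4.1), with some $\theta'>0$ in place of $\theta$. Put $C_0=27/(\varepsilon^2\theta')$ and $w_k=(1+\varepsilon u/(k+1))^{-k-1}$. Then*
$$\int\varepsilon u\,w_k\,d\sigma\le C_0\int w_k\,d\sigma,\qquad k\ge2.\tag{5.1}$$
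*If moreover $\alpha=0$ and $\int\lambda^{-3}d\sigma<\infty$, then*
$$\int\lambda^{-2}\,d\sigma\le\frac{C_0s}\varepsilon\int\lambda^{-3}\,d\sigma.\tag{5.2}$$

*Proof.* For $k\ge2$, we have $e^{-\varepsilon u}\le w_k\le w_2$. Also,
$$\varepsilon u\,w_2\le3(1+\varepsilon u/3)^{-2}\le27\,\varepsilon^{-2}(1+u)^{-2}.$$
Together with (4.1), these inequalities give (5.1).

When $\alpha=0$, (5.1) says that the mean of $\lambda$ under the normalized measure $w_2\,d\sigma$ is at most $C_0s/\varepsilon$. The density $\lambda^{-3}/w_2=(\lambda^{-1}+\varepsilon/(3s))^3$ decreases in $\lambda$. So the mean under the normalized measure $\lambda^{-3}d\sigma$ is no larger, which is (5.2). ∎

*Proof of Theorem 1.1.* The first inequality in (1.5) is contained in (1.2).

(a) Suppose that $\lambda_0>0$. Take $\alpha=\lambda_0$ and $s=\varepsilon\lambda_0/(k+1)$. Some finite $B$ has $\lambda_0(B)\le\alpha+s$. Let $z$ be given by Proposition 4.2. Then $\lambda=\lambda_0(1+\varepsilon u/(k+1))$, so $\lambda^{-k-1}$ is proportional to $w_k$. By (5.1),
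$$\kappa_k^{-1}\le\frac{m_k(z)}{m_{k+1}(z)}=\frac{\int\lambda\,w_k\,d\sigma_z}{\int w_k\,d\sigma_z}\le\Big(1+\frac{C_0}{k+1}\Big)\lambda_0.$$

(b) Suppose that $\lambda_0=0$. By (1.2), it suffices to show that $\kappa_2=\infty$. This holds by convention if some $m_3(z)$ is infinite. Otherwise, apply Proposition 4.2 with $\alpha=0$ and any $s>0$. By (5.2), $\kappa_2\ge\varepsilon/(C_0s)$. Now let $s\to0$. ∎

*Proof of Theorem 1.2.* Take $\mu=\pi$ and write $\sigma_z=\pi_z\delta_0+\bar\sigma_z$. The measure $\bar\sigma_z$ lives on $[\lambda_1,\infty)$ and has no atom at zero. Since $\bar m_k(z)=\int\lambda^{-k}d\bar\sigma_z$, we get $\bar\kappa_2\le\lambda_1^{-1}$.

(a) For the reverse inequality, we need a state at which the atom $\pi_z$ does not dominate (4.1). Let $r>\lambda_1$. Choose a real function $f$ with $\|f\|=1$ in the spectral subspace of $H$ for $(0,r]$. Changing its sign if necessary, assume that $\|f^+\|^2\ge1/2$. Then $f_*=(f-1/4)^+$ satisfies
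$$D(f_*)\le D(f)\le r,\qquad \|f_*\|\ge2^{-1/2}-1/4>1/3.$$
If finitely supported functions $f_n$ tend to $f_*$ in the form norm, then so do $f_n^+\wedge f_*$. Hence there is a finite set $B\subset\{f>1/4\}$ with $\lambda_0(B)\le9r$.

Let $z\in B$ be given by Proposition 4.2, with $\alpha=0$ and $s=9r$. By the Cauchy–Schwarz inequality in the spectral subspace,
$$\frac1{16}\le f(z)^2=\big(f,\mathbf 1_{\{z\}}/\pi_z\big)^2\le\frac{\bar\sigma_z((0,r])}{\pi_z}.$$
On $(0,r]$ we have $u\le1/9$, so $e^{-\varepsilon u}(1+u)^{-2}\ge1/2$. Thus the contribution of the atom to the left side of (4.1) is at most 32 times that of $\bar\sigma_z$. It follows that $\bar\sigma_z$ satisfies (4.1) with $\theta'=\theta/33$.

We may assume that $\bar m_3(z)<\infty$. Then (5.2) gives $\bar\kappa_2^{-1}\le9C_0r/\varepsilon$. Letting $r\downarrow\lambda_1$ proves part (1).

(b) For part (2), we may assume that $\lambda_1>0$. Put $b=\varepsilon^{-1}\log(2/\theta)\ge1$. Since $\lambda_0=0$, Proposition 4.2 applies with $\alpha=0$ and $s=\lambda_1/b$. On the support of $\bar\sigma_z$ we have $e^{-\varepsilon u}\le\theta/2$, so (4.1) yields
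$$\int(1+u)^{-2}\,d\bar\sigma_z\le2\pi_z/\theta.$$
For $2\lambda_1t\ge1$ and $\lambda\ge\lambda_1$,
$$e^{-2(\lambda-\lambda_1)t}\le e^{1-\lambda/\lambda_1}\le8b^2(1+u)^{-2}.$$
Therefore
$$\Big(\sum_y|p_{zy}(t)-\pi_y|\Big)^2\le\frac{p_{zz}(2t)}{\pi_z}-1\le\frac{16b^2}\theta\,e^{-2\lambda_1t}.$$
For $2\lambda_1t<1$, the sum is at most $2\le4e^{-\lambda_1t}$. ∎

**Remark 5.2.** In the ergodic case, let $\tau_z$ be the hitting time of $z$, and put $e_k=\mathbb E_\pi\tau_z^k/k!$. Expand the identity
$$\mathbb E_\pi e^{-s\tau_z}=\pi_z\Big(s\int_0^\infty e^{-st}p_{zz}(t)\,dt\Big)^{-1}$$
at $s=0$. When the third moments are finite, this gives
$$\bar\kappa_2=\sup_z\frac{e_3-2e_1e_2+e_1^3}{e_2-e_1^2}.$$

## 6. Examples and counterexamples

The first example shows that the order $1/k$ in (1.5) is correct.

**Example 6.1.** On $\mathbb Z^2$, take rate one along every edge and a constant killing rate $c>0$. Then $\lambda_0=c$, and $e^{ct}p_{zz}(t)\sim(4\pi t)^{-1}$ as $t\to\infty$. Hence, as $c\downarrow0$,
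$$m_1\sim\frac{\log(1/c)}{4\pi},\qquad m_k\sim\frac{c^{1-k}}{4\pi(k-1)},\quad k\ge2.$$
So $\kappa_1\lambda_0\to0$, while $(\kappa_k\lambda_0)^{-1}\to1+1/(k-1)$ for $k\ge2$.

To prove Theorem 1.3, we first build reducible examples from finite blocks and then connect the blocks. The definitions of $\lambda_0$ and $m_k$ make sense without irreducibility.

**Lemma 6.2.** *Let $\mathscr G$ be connected and locally finite. Let $Q^0$ be a symmetrizable matrix on its vertices, with all killing rates positive, whose graph is a subgraph of $\mathscr G$ with finite components. Then there is a symmetrizable $Q$ with graph $\mathscr G$ such that $\lambda_0(Q)\le\lambda_0(Q^0)$ and*
$$m_k^0(z)\le m_k(z)\le C_k\,m^0_k(z)\qquad\text{for all }z\text{ and }k,$$
*for some finite constants $C_k$.*

*Proof.* Enumerate the missing edges. At step $i$, give the $i$-th edge $\{x,y\}$ the rates $t_i/\mu_x$ and $t_i/\mu_y$. Subtract these amounts from $c_x$ and $c_y$, so that the diagonal of the matrix does not change.

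Only one finite component is affected by this step. By continuity, we can choose $t_i>0$ so small that the killing rates stay positive and every $m_k(z)$ with $k\le i$ is multiplied by at most $1+2^{-i}$.

Let $Q$ be the limiting matrix. By the expansion over finite paths, the minimal transition functions increase to that of $Q$. For fixed $k$, the first $k$ steps change finitely many $m_k(z)$ by finite factors, and the remaining steps contribute a factor at most $e$. This gives the bounds on $m_k$. Finally, $D(f)\le D^0(f)$ for finitely supported $f\ge0$, which gives the bound on $\lambda_0$. ∎

*Proof of Theorem 1.3.* (a) By Mader's theorem, every complete graph is a minor of $\mathscr G$. For $\mathbb Z_+^3$, this is seen directly from the sets
$$V_i=\{(i,j,0):j<n\}\cup\{(j,i,1):j<n\},\qquad 0\le i<n.$$
Each such minor can be realized with finite sets, and deleting finitely many vertices preserves the property. So we can choose disjoint finite blocks, one for each $n\ge3$, where the $n$-th block is a union of $n$ disjoint, connected, pairwise adjacent sets $V_i$.

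In the $n$-th block, give each state of $V_i$ mass $1/|V_i|$ and killing rate $c=1/\log n$. For each pair $V_i,V_j$, give one connecting edge the conductance $\mu_xq_{xy}=1/n$. Give every edge inside a set $V_i$ the conductance $b$. The lowest eigenvalue of the block is $c$.

As $b\to\infty$, all but $n$ eigenvalues tend to infinity. The remaining eigenvalues and eigenspaces converge to those of the chain on the complete graph obtained by contracting the $V_i$. That chain has eigenvalue $c$ once and eigenvalue $1+c$ with multiplicity $n-1$. Thus, for $z\in V_i$,
$$|V_i|\,m_k(z)\longrightarrow\frac{(\log n)^k}n+\Big(1-\frac1n\Big)(1+c)^{-k}.$$
Fix $b$ so large that the two sides agree within a factor 2 for all $k\le n$ and all $z$ in the block. For fixed $k$, the right side is bounded away from zero and infinity, uniformly in $n$.

Give each state outside the blocks mass one and killing rate one. The resulting matrix $Q^0$ has $\lambda_0=\inf_n1/\log n=0$, and all its $\kappa_k$ are finite. Lemma 6.2 completes the proof of part (1).

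(b) In $\mathbb Z_+^2$, take as blocks disjoint $n\times n$ squares, $n\ge3$, with counting measure. In the $n$-th square use the killing rate $c=1/\log n$ and the rate $r=cn^2$ along each edge. The standard estimate for reflecting simple random walk gives, uniformly in $z$, $t$ and $n$,
$$p_{zz}(t)\asymp e^{-ct}\Big(\frac1{1+rt}+\frac1{n^2}\Big).$$
Hence $m_1(z)\asymp(\log n)/r$ and $m_2(z)\asymp1/(cr)=(\log n)/r$. So $\kappa_1<\infty$ and $\lambda_0=0$. Treat the remaining states as in (a), and apply Lemma 6.2. ∎

## 7. Notes

### 7.1. Open problems

The constants in Theorems 1.1 and 1.2 are bounded by a polynomial in $d$, but they are very large, even for $d=3$. A planar constant of a size comparable to the 4 in (1.3) would make the lower estimates numerically useful. Example 6.1 shows only that the factor for $k=2$ is at least 2.

The constant $\kappa_2$ is a closed expression in the Green function. In dimension one, and on trees absorbed at a root, the Green function is itself a sum of resistances. On a general planar graph it must be found from a linear system.

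We expect an analog of Theorem 1.1 for symmetric diffusions on planar domains, with a constant independent of the coefficients. This is not proved here. We have also not treated the maximal process of an explosive chain, which [7; §6] covers in dimension one.

### 7.2. Relation to known results

The one-dimensional criteria go back to Muckenhoupt's weighted Hardy inequality [19]. They were developed for birth–death processes by Miclo [18] and Chen [6, 7]. Killing on the line can be removed by the $h$-transform of Chen and Zhang [8]. Since $p_{zz}(t)$ is invariant under this transform, (1.3) carries over to that case, and we claim no novelty for it. The sequence $(\kappa_k)$ is a version of the approximating procedure in [7].

Hardy inequalities on trees were characterized by Evans, Harris and Pick [9], and through a testing condition by Arcozzi, Rochberg and Sawyer [1]. Kerman and Sawyer [12] gave a testing condition for the Euclidean Laplacian with an arbitrary measure. For arbitrary forms there is the capacitary criterion of Maz'ya [17] and of Fukushima and Uemura [11]; see also [6; Chapter 7]. To our knowledge, no earlier criterion tests only single states and allows both arbitrary conductances and an arbitrary measure on $\mathbb Z_+^2$.

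Planarity and excluded minors were used by Spielman and Teng [20] and by Biswal, Lee and Rao [4] to bound eigenvalues from above. Lee [13] used them to bound return probabilities from below. Those results involve the vertex degrees, whereas the estimates here are two-sided and uniform in the weights. A qualitative link between planarity and the intersection of random walks was found by Benjamini, Curien and Georgakopoulos [3].

Several tools in the proof are borrowed. The random forest is Wilson's [21], in the form with uniform killing studied by Avena and Gaudillière [2]. The comparison of two continuations of a loop-erased path in Lemma 2.3(a) is an idea of Lyons, Peres and Schramm [15]. The relation between intersections and the energy of the squared Green function, on which Lemma 4.1 rests, goes back to Fitzsimmons and Salisbury [10]. The new steps are the uniform intersection estimate in Proposition 3.1 and its conversion into spectral information in Proposition 4.2.
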